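# No Gross spaces, by an iteration without history

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof that if ZFC is consistent, then so is "there is no Gross space over a finite or countable field". The model satisfies $2^{\aleph_0}=\aleph_3$, $\mathrm{MA}_{\aleph_1}(\sigma\text{-centered})$, the club principle on $\aleph_2$, and a polarized partition relation. This relation replaces the weak Martin axiom for $\aleph_2$ in Shelah's *Historic iteration with $\aleph_\varepsilon$-support*. We also show that a replacement is necessary, since the principles used there contradict one another.

## §1

A *Gross space* is an infinite-dimensional vector space $E$ with a symmetric bilinear form such that $\dim U^\perp<\dim E$ for every infinite-dimensional subspace $U$. Shelah and Spinas [ShSi, §3] asked for a model with no Gross space over any finite or countable field. Such a model is the main result of Shelah [Sh:538, 1.22]. The conditions of the forcing used there record the history of the amalgamations that produced them.

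Here a condition is just a countable list of finite stems and promises. Starting from GCH, we force the following statements, which together exclude Gross spaces.

- **(a)** $\mathfrak p>\aleph_1$. By Bell [B], this is equivalent to $\mathrm{MA}_{\aleph_1}(\sigma\text{-centered})$.
- **(b)** Every $c:\omega_1\times\omega_2\to\omega$ is constant on some $A\times B$ with $A$ infinite and $|B|=\aleph_2$.
- **(c)** $\clubsuit_{S^2_0}$.
- **(d)** $2^{\aleph_0}=\aleph_3$.

The value in (d) is the least possible. If $2^{\aleph_0}\le\aleph_2$, there is a Gross space over every countably infinite field, by [ShSi, §2] and Brendle [Br2].

There are two differences from the intermediate result [Sh:538, 1.21]. First, where we have (b), it asserts that among any $\aleph_2$ functionals on a space of countable dimension, $\aleph_2$ vanish on a common infinite-dimensional subspace. This contradicts its other clauses (see 1.13), so that result is false as stated. We know of no other proof of the consistency of "there is no Gross space". Second, our forcing begins by collapsing $\aleph_1$ and is c.c.c. from then on, whereas the forcing there is claimed to be proper.

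Obtaining $\clubsuit$ by working one cardinal higher and collapsing $\aleph_1$ is an idea of Shelah [Sh:98]. Komjáth [K] combined it with Martin's axiom for countable orders. For related forcings with countable conditions, see Fuchino, Shelah and Soukup [FShS]. From [Sh:538] we keep the division of the problem by dimension, the use of two kinds of coordinates, and the preservation of $\clubsuit$ by amalgamating countably many members of a $\Delta$-system. Our Main Claim combines two familiar devices: isomorphic elementary submodels, and reflection of the point $N\cap\omega_2$ into $N$. For similar reflection in the partition calculus, see Todorčević [T] and Zhang [Z].

In 1.1–1.5 we define the iterations and prove their amalgamation properties. The Main Claim is 1.7. In 1.8–1.9 we choose one iteration, and 1.10–1.11 contain the consistency results. The inconsistency mentioned above is treated in 1.13–1.14 and is not used before.

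**Notation.** $p\le q$ means that $q$ is the stronger condition. "Countable" includes finite, and functionals are linear.

Let $S^n_0=\{\delta<\omega_n:\operatorname{cf}\delta=\aleph_0\}$. For $S\subseteq S^n_0$, a $\clubsuit_S$-*sequence* is a sequence $\langle c_\delta:\delta\in S\rangle$ such that $c_\delta$ is a cofinal subset of $\delta$ of order type $\omega$, and every unbounded subset of $\omega_n$ includes some $c_\delta$. The principle $\clubsuit_S$ says that such a sequence exists.

A family of subsets of a countable set is *centered* if its finite intersections are infinite. A *pseudo-intersection* is an infinite set almost included in each member. So $\mathfrak p>\aleph_1$ says that centered families of size at most $\aleph_1$ have pseudo-intersections. The least size of a $\le^*$-unbounded subset of ${}^\omega\omega$ is $\mathfrak b$.

**1.1 Context.** The ground model $V$ satisfies GCH. Through 1.9, all cardinals are computed in $V$.

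**1.2 Definition.** An *iteration* of length at most $\omega_4$ specifies the following, by recursion on the coordinate $\xi$:

- whether $\xi$ is *small* or *large*;
- a set $I_\xi$, included in $\omega_2$ if $\xi$ is small and in $\omega_3$ if $\xi$ is large;
- a condition $t_{\xi,i}\in P_\xi$ for each $i\in I_\xi$;
- a set $W_{\xi,i}(n,\zeta)\subseteq P_\xi$ of size at most $\aleph_1$, for each $i\in I_\xi$, $n<\omega$ and $\zeta<\omega_1$.

Here $P_\alpha$ is defined from the data below $\alpha$. Its members are the functions $p$, with domain a countable subset of $\alpha$, such that for each $\xi\in\operatorname{dom}p$:

- **(α)** $p(\xi)=(s^p_\xi,F^p_\xi)$, where the *stem* $s^p_\xi$ is a finite sequence of countable ordinals, and $F^p_\xi$ is a countable subset of $I_\xi$, finite if $\xi$ is small;
- **(β)** if $i\in F^p_\xi$, then $t_{\xi,i}\le p$, and for every $n<|s^p_\xi|$ some $w\in W_{\xi,i}(n,s^p_\xi(n))$ satisfies $w\le p$.

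For functions satisfying (α), $p\le q$ means that $\operatorname{dom}p\subseteq\operatorname{dom}q$, and that $s^p_\xi\subseteq s^q_\xi$ and $F^p_\xi\subseteq F^q_\xi$ for all $\xi\in\operatorname{dom}p$. The empty function $\emptyset$ is the weakest condition.

**1.3 Explanation.** Given a generic filter $G$, let $g_\xi$ be the union of the stems at $\xi$ of its members. An element $i\in F^p_\xi$ is a promise: if $p\in G$, then $G$ meets $W_{\xi,i}(n,g_\xi(n))$ for every $n\in\operatorname{dom}g_\xi$. We call the conditions $t_{\xi,i}$ and $w$ in (β) *witnesses*.

Small coordinates will add pseudo-intersections, as in Mathias–Prikry forcing. Large coordinates will add the sets $A$ in (b). To preserve $\clubsuit$ we allow infinitely many promises at a large coordinate. The one real difficulty is to lengthen a stem while keeping all of them, and 1.7 takes care of this.

**1.4 Definition/Fact.** A countable family of conditions is *coherent at* $\xi$ if those members whose domain contains $\xi$ have the same stem at $\xi$ and, when $\xi$ is small, the union of their sets $F^p_\xi$ is finite. It is *coherent* if it is coherent at every $\xi$.

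1. If $\xi\le\alpha$ and $p\in P_\alpha$, then $p{\restriction}\xi\in P_\xi$. If also $p{\restriction}\xi\le q\in P_\xi$, then $q\cup p{\restriction}[\xi,\alpha)\in P_\alpha$. Hence $P_\xi$ is a complete subforcing of $P_\alpha$.
2. A coherent family in $P_\alpha$ has an upper bound in $P_\alpha$.

*Proof.* 1) Witnesses for a coordinate $\eta$ belong to $P_\eta$, so restriction to $\xi>\eta$ keeps them. Strengthening keeps them too.

2) Take the union of the domains. At each coordinate, take the common stem and the union of the sets of promises. Each promise comes from a member with that same stem, and this member supplies its witnesses. $\square_{1.4}$

**1.5 Claim.**

1. $P_\alpha$ satisfies the $\aleph_2$-c.c.
2. Given $p_i\in P_\alpha$ for $i<\omega_3$, there is $J\in[\omega_3]^{\aleph_3}$ such that $\{p_i:i\in a\}$ has an upper bound for every countable $a\subseteq J$.

*Proof.* 1) Since $\aleph_1^{\aleph_0}=\aleph_1$, any $\aleph_2$ conditions can be thinned to $\aleph_2$ whose domains form a $\Delta$-system and whose stems agree on the root. Any two of these form a coherent family.

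2) Since $\aleph_2^{\aleph_0}=\aleph_2$, we may assume that the domains form a $\Delta$-system. There are at most $\aleph_2$ possibilities for the stems on the root together with the promises at its small coordinates. Choose $J$ on which these data are constant, and apply 1.4(2). $\square_{1.5}$

$$*\qquad*\qquad*$$

**1.6 Definition/Fact.** Let $x$ be a finite tuple which includes an iteration of length $\alpha$, and let $\chi$ be a sufficiently large regular cardinal. Call $M\prec(H(\chi),\in)$ *suitable* if $x\in M$, $|M|=\aleph_1$ and ${}^\omega M\subseteq M$.

By CH, every element of $H(\chi)$ belongs to a suitable model. If $M$ is suitable, then $\omega_1\subseteq M$. So members of $M$ of size at most $\aleph_1$ are subsets of $M$, and $M\cap\omega_2$ is an ordinal, of cofinality $\aleph_1$.

For $q\in P_\alpha$, define $q^M$ on $M\cap\operatorname{dom}q$ by
$$q^M(\xi)=(s^q_\xi,\;F^q_\xi\cap M).$$
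Then $q^M\in P_\alpha\cap M$. Moreover, if $w\in P_\alpha\cap M$ and $w\le q$, then $w\le q^M$.

*Proof.* The domain of such a $w$ and its sets of promises are subsets of $M$. This gives the last assertion. If $\xi,i\in M$ and $i\in I_\xi$, then $t_{\xi,i}\in M$ and each $W_{\xi,i}(n,\zeta)$ is a subset of $M$. Thus $q^M$ keeps all the witnesses it needs. It belongs to $M$ by countable closure. $\square_{1.6}$

**1.7 Main Claim.** *Let $p_{\nu,\beta}\in P_\alpha$ and $m_{\nu,\beta}<\omega$ be given for $\nu<\omega_2$ and $\beta<\omega_3$. Then there are $\delta<\omega_2$, $Y\in[\delta]^{\aleph_1}$, $B\in[\omega_3]^{\aleph_3}$ and $m<\omega$ such that:*

1. *$m_{\nu,\beta}=m$ for all $\nu\in Y$ and $\beta\in B$.*
2. *Suppose that $F\subseteq B$ is countable, $q\in P_\alpha$, $p_{\delta,\beta}\le q$ for all $\beta\in F$, and $\nu_0<\delta$. Then there are $\nu\in Y$ above $\nu_0$ and $q'\ge q$ in $P_\alpha$ such that $p_{\nu,\beta}\le q'$ for all $\beta\in F$.*

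*Proof.* Use 1.6, with $x$ consisting of the iteration up to $\alpha$ and the two arrays.

*Step A: choosing $\delta,Y,B,m$.* By recursion on $\beta<\omega_3$, choose suitable models $N_\beta\in M_\beta$ with
$$\beta,\ D_\beta\in N_\beta,\qquad\text{where } D_\beta=\bigcup_{\beta'<\beta}M_{\beta'}.$$
If $\operatorname{cf}\beta=\aleph_2$, then $M_\beta\cap D_\beta\subseteq D_{\beta'}$ for some $\beta'<\beta$. By Fodor's lemma and $\aleph_2^{\aleph_1}=\aleph_2$, there are $B\in[\omega_3]^{\aleph_3}$ and $R$ such that $M_\beta\cap D_\beta=R$ for all $\beta\in B$. It follows that
$$M_\beta\cap M_{\beta'}=R\quad\text{for distinct }\beta,\beta'\in B.$$
In particular $x\in R$.

The structures $(M_\beta,\in,\beta,a)_{a\in R}$ have at most $2^{\aleph_1}=\aleph_2$ isomorphism types. Shrink $B$ so that they are all isomorphic. Fix $\gamma\in B$ and, for $\beta\in B$, an isomorphism $\sigma_\beta:M_\gamma\to M_\beta$ which fixes $R$ pointwise and sends $\gamma$ to $\beta$. Since $M_\gamma\cap\omega_2$ and $M_\beta\cap\omega_2$ are ordinals, $\sigma_\beta$ also fixes $M_\gamma\cap\omega_2$ pointwise.

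By elementarity, $\sigma_\beta$ and its inverse preserve membership in $P_\alpha$, the order of $P_\alpha$, and smallness of coordinates. Moreover:

> $(*)$ If $r\in P_\alpha\cap M_\gamma$, then $\sigma_\beta(r)$ has domain $\sigma_\beta[\operatorname{dom}r]$. Its stem at $\sigma_\beta(\xi)$ is $s^r_\xi$. If $\xi$ is small, its set of promises there is $F^r_\xi$.

Put
$$N=N_\gamma,\qquad \delta=N\cap\omega_2,\qquad m=m_{\delta,\gamma},\qquad Y=\{\nu<\delta:m_{\nu,\gamma}=m\}.$$
We have $N\cup\{\delta\}\subseteq M_\gamma$. Hence, for $\nu\le\delta$ and $\beta\in B$,
$$\sigma_\beta(p_{\nu,\gamma})=p_{\nu,\beta}\quad\text{and}\quad m_{\nu,\gamma}=m_{\nu,\beta}.$$
This gives (1). Clause (2) with $F=\emptyset$ will show that $Y$ is unbounded in $\delta$, so that $|Y|=\aleph_1$.

*Step B: reflecting into $N$.* Let $F,q,\nu_0$ be as in (2). List $F$ without repetition as $\langle\beta_k:k<k^*\rangle$, where $k^*\le\omega$. Write $\sigma_k=\sigma_{\beta_k}$, and let
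$$r_k=\sigma_k^{-1}\bigl(q^{M_{\beta_k}}\bigr).$$
By 1.6, $p_{\delta,\gamma}\le r_k\in P_\alpha\cap M_\gamma$. Let $z_k$ be the function $\xi\mapsto s^{r_k}_\xi$ on $N\cap\operatorname{dom}r_k$. By countable closure, $\langle z_k:k<k^*\rangle\in N$.

Consider the following demands on an ordinal $\nu$ and a sequence $\langle r'_k:k<k^*\rangle$:

- (i) $\nu_0<\nu<\omega_2$, $m_{\nu,\gamma}=m$, and $p_{\nu,\gamma}\le r'_k\in P_\alpha$ for each $k$;
- (ii) if $\xi\in\operatorname{dom}z_k$, then $\xi\in\operatorname{dom}r'_k$ and the stem of $r'_k$ at $\xi$ is $z_k(\xi)$;
- (iii) $\{r'_k:k<k^*\}$ is coherent at every coordinate in $D_\gamma$.

They are met by $\delta$ and $\langle r_k:k<k^*\rangle$. This is clear for (i) and (ii). For (iii), any $\xi\in D_\gamma\cap\operatorname{dom}r_k$ lies in $D_\gamma\cap M_\gamma=R$, so $\sigma_k$ fixes it. By $(*)$, the stem of $r_k$ at $\xi$ is then $s^q_\xi$. If $\xi$ is small, $(*)$ also shows that $F^{r_k}_\xi$ is included in the finite set $F^q_\xi$.

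All parameters in (i)–(iii) belong to $N$. So the demands are met by some $\nu$ and $\langle r'_k:k<k^*\rangle$ in $N$. Then $\nu\in Y$, and $\operatorname{dom}r'_k\subseteq N$ for each $k$.

*Step C: amalgamating.* Let $q_k=\sigma_k(r'_k)$, so that $p_{\nu,\beta_k}\le q_k$. By 1.4(2), it suffices to show that $\{q\}\cup\{q_k:k<k^*\}$ is coherent.

First consider the $q_k$ alone. At a coordinate in $R\subseteq D_\gamma$ they are coherent by (iii) and $(*)$. A coordinate outside $R$ lies in at most one $M_{\beta_k}$, hence in the domain of at most one $q_k$.

Adding the single condition $q$ adds only finitely many promises at each small coordinate, so it remains to compare stems. Let $\eta\in\operatorname{dom}q\cap\operatorname{dom}q_k$, and put $\xi=\sigma_k^{-1}(\eta)$. Then $\xi\in\operatorname{dom}r'_k\subseteq N$. Also $\eta\in M_{\beta_k}\cap\operatorname{dom}q$, so $\xi\in\operatorname{dom}r_k$. Thus $\xi\in\operatorname{dom}z_k$, and (ii) and $(*)$ give
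$$s^{q_k}_\eta=s^{r'_k}_\xi=s^{r_k}_\xi=s^q_\eta.\qquad\square_{1.7}$$

$$*\qquad*\qquad*$$

**1.8 Definition.** There are two kinds of *tasks* over $P_\xi$. For each we say how coordinate $\xi$ *treats* it.

**(A)** The task is a sequence $\langle A_{i,\ell}:i<\omega_2,\ \ell<\omega\rangle$ of antichains in $P_\xi$ such that $P_\xi$ forces the sets
$$X_i=\{\ell<\omega:A_{i,\ell}\cap G\ne\emptyset\}\qquad(i<\omega_2)$$
to form a centered family. Make $\xi$ small, with $I_\xi=\omega_2$. For $j=\omega\cdot i+k$, where $i<\omega_2$ and $k<\omega$, put $t_{\xi,j}=\emptyset$ and
$$W_{\xi,j}(n,\zeta)=\begin{cases}\{\emptyset\}&\text{if }n<k,\\ A_{i,\zeta}&\text{if }n\ge k\text{ and }\zeta<\omega,\\ \emptyset&\text{otherwise.}\end{cases}$$

**(B)** The task is an array $\langle p_{\nu,\beta},m_{\nu,\beta}:\nu<\omega_2,\ \beta<\omega_3\rangle$ with $p_{\nu,\beta}\in P_\xi$ and $m_{\nu,\beta}<\omega$. Apply 1.7 to $P_\xi$ to get $\delta,Y,B,m$, and enumerate $Y$ as $\langle y_\zeta:\zeta<\omega_1\rangle$. Make $\xi$ large, with
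$$I_\xi=B,\qquad t_{\xi,\beta}=p_{\delta,\beta},\qquad W_{\xi,\beta}(n,\zeta)=\{p_{y_\zeta,\beta}\}.$$

A coordinate is *idle* if it is small and $I_\xi=\emptyset$.

For $\xi<\omega_4$ we have $|P_\xi|\le\aleph_3$, so there are at most $\aleph_4$ tasks over $P_\xi$. By 1.4(1) they remain tasks at later stages. By the usual bookkeeping, fix an iteration of length $\omega_4$ such that:

- $0$ and $\aleph_4$ other coordinates are idle;
- every task over any $P_\alpha$ with $\alpha<\omega_4$ is treated at some $\xi\ge\alpha$.

Let $P=P_{\omega_4}=\bigcup_{\alpha<\omega_4}P_\alpha$. A task over $P$ mentions at most $\aleph_3$ conditions. By 1.4(1) it is therefore a task over some earlier $P_\alpha$, and so it is treated.

**1.9 Claim.** *$P$ forces the following.*

1. *Every centered family $\{X_i:i<\omega_2^V\}$ of subsets of $\omega$ has a pseudo-intersection.*
2. *Every $c:\omega_2^V\times\omega_3^V\to\omega$ is constant on some $A\times B'$, with $A$ infinite and $B'$ unbounded in $\omega_3^V$.*

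*Proof.* 1) We may assume that the weakest condition forces the family to be centered: replace all its members by $\omega$ whenever it is not. Nice names for its members give a task of kind (A), treated at some $\xi$. Consider $r\in P_{\xi+1}$ with $r(\xi)=(s,F)$. Such conditions are dense in $P_{\xi+1}$.

For any $i<\omega_2$ we may add $\omega\cdot i+|s|$ to $F$. The resulting condition forces $g_\xi(n)\in X_i$ for all $n\ge|s|$ in the domain of $g_\xi$.

We may also append arbitrarily large integers to $s$. Indeed, the set $u=\{i:(\exists k<\omega)\ \omega\cdot i+k\in F\}$ is finite, so $\bigcap_{i\in u}X_i$ is forced to be infinite. Hence for arbitrarily large $\ell<\omega$ there is $q\ge r{\restriction}\xi$ in $P_\xi$ which extends a member of $A_{i,\ell}$ for each $i\in u$. Giving $q$ the value $(s^\frown\langle\ell\rangle,F)$ at $\xi$ yields a condition above $r$.

By genericity, $\omega\cap\operatorname{ran}g_\xi$ is a pseudo-intersection.

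2) Let $p$ force that $\dot c$ is such a colouring. Choose $p_{\nu,\beta}\ge p$ and $m_{\nu,\beta}$ with $p_{\nu,\beta}\Vdash\dot c(\nu,\beta)=m_{\nu,\beta}$. This is a task of kind (B), treated at some $\xi$. In the notation of 1.8(B), let
$$A=\{y_\zeta:\zeta\in\operatorname{ran}g_\xi\}.$$

Consider $r\in P_{\xi+1}$ with $r(\xi)=(s,F)$. By 1.2(β), $r{\restriction}\xi$ extends $p_{\delta,\beta}$ for all $\beta\in F$. Clause 1.7(2) gives $\zeta\notin\operatorname{ran}s$ and $q'\ge r{\restriction}\xi$ in $P_\xi$ which extends $p_{y_\zeta,\beta}$ for all $\beta\in F$. Giving $q'$ the value $(s^\frown\langle\zeta\rangle,F)$ at $\xi$ yields a condition above $r$. So $A$ is forced to be infinite.

For $\beta\in B$, let $u_\beta$ be the condition obtained by giving $p_{\delta,\beta}$ the value $(\langle\rangle,\{\beta\})$ at $\xi$. Put $B'=\{\beta\in B:u_\beta\in G\}$. If $\nu\in A$ and $\beta\in B'$, then $p_{\nu,\beta}\in G$ by 1.3, and hence $c(\nu,\beta)=m$.

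Suppose that $p$ forced $B'$ to be bounded. By 1.5(1) it would force $B'\subseteq\beta_0$ for a fixed $\beta_0<\omega_3$. But for $\beta\in B\setminus\beta_0$, the condition $u_\beta\ge p$ forces $\beta\in B'$, a contradiction. So some extension of $p$ forces that $A$ and $B'$ are as required. $\square_{1.9}$

**1.10 Conclusion** ($V\models\mathrm{GCH}$). *The forcing $P$ has size $\aleph_4$, satisfies the $\aleph_2$-c.c. and collapses $\aleph_1$. It preserves every $\clubsuit_S$-sequence of $V$ with $S\subseteq(S^3_0)^V$. Statements (a)–(d) hold in $V^P$.*

*Proof.* Clearly $|P|=\aleph_4$, and the chain condition is 1.5(1). Stems at idle coordinates can be lengthened freely. So for idle $\xi$, the $g_\xi$ are pairwise distinct maps of $\omega$ onto $\omega_1^V$. It follows that
$$\aleph_n^{V^P}=\aleph_{n+1}^V\qquad(1\le n<\omega),$$
and that $V^P$ has at least $\aleph_4^V$ reals. In $V$ there are only $\aleph_4^{\aleph_1}=\aleph_4$ nice names for reals, so (d) holds. Statements (a) and (b) are now 1.9.

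Work in $V$. Let $\langle c_\delta:\delta\in S\rangle$ be a $\clubsuit_S$-sequence with $S\subseteq S^3_0$, and let $p$ force that $\dot X$ is an unbounded subset of $\omega_3^V$. For $i<\omega_3$, choose $p_i\ge p$ and strictly increasing ordinals $j_i$ with $p_i\Vdash j_i\in\dot X$. Take $J$ from 1.5(2). Some $c_\delta$ is included in $\{j_i:i\in J\}$. The conditions $p_i$ with $j_i\in c_\delta$ have an upper bound, which forces $c_\delta\subseteq\dot X$. So the sequence is preserved.

Finally, GCH implies $\diamondsuit_{S^3_0}$ by Gregory [G], and hence $\clubsuit_{S^3_0}$. In $V^P$ the set $(S^3_0)^V$ is included in $S^2_0$. Choosing the remaining $c_\delta$ arbitrarily gives (c). $\square_{1.10}$

**1.11 Conclusion.** *Statements (a)–(d) imply that there is no Gross space, in any dimension, over any finite or countable field. So if ZFC is consistent, then so is ZFC $+\ 2^{\aleph_0}=\aleph_3\ +$ "there is no such Gross space".*

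*Proof.* Let $E$ be a space over such a field, with symmetric bilinear form $\Phi$ and basis $\langle e_\beta:\beta<\lambda\rangle$, where $\lambda$ is an infinite cardinal. Let $E_0=\operatorname{span}\{e_n:n<\omega\}$, a countable set. We find an infinite-dimensional $U$ with $\dim U^\perp=\lambda$.

*Case 1: $\lambda=\aleph_0$.* Orthogonal complements of finite sets have finite codimension. So we can recursively choose linearly independent, pairwise orthogonal vectors $x_n$. Let $U=\operatorname{span}\{x_{2n}:n<\omega\}$.

*Case 2: $\lambda=\aleph_1$.* The sets
$$\{x\in E_0:\Phi(x,e_\beta)=0\}\quad(\beta<\omega_1),\qquad E_0\setminus\operatorname{span}\{e_k:k<n\}\quad(n<\omega)$$
form a centered family. By (a) it has a pseudo-intersection $X$. For some finite $u$, uncountably many $e_\beta$ are orthogonal to $X\setminus u$. Let $U=\operatorname{span}(X\setminus u)$. The sets of the second kind ensure that $U$ has infinite dimension.

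*Case 3: $\lambda=\aleph_2$.* By (b), the map $(\nu,\beta)\mapsto\Phi(e_\nu,e_\beta)$ is constant on some $A\times B$ with $A$ infinite and $|B|=\aleph_2$. Let $U=\operatorname{span}\{e_\nu-e_{\nu'}:\nu,\nu'\in A\}$. Then $e_\beta\in U^\perp$ for all $\beta\in B$.

*Case 4: $\lambda=\aleph_3$* (as in [Sh:538, 1.22]). Let $\langle c_\delta:\delta\in S^2_0\rangle$ witness (c). For each $\beta<\omega_3$, the map $\nu\mapsto\Phi(e_\nu,e_\beta)$ is constant on an unbounded subset of $\omega_2$, and so on some $c_\delta$. One $\delta$ serves $\aleph_3$ many $\beta$. Let $U=\operatorname{span}\{e_\nu-e_{\nu'}:\nu,\nu'\in c_\delta\}$.

*Case 5: $\lambda>\aleph_3$* (compare [ShSi, §3, Lemma 1]). The quotient $E/E_0^\perp$ embeds in the dual of $E_0$, whose size is $2^{\aleph_0}<\lambda$ by (d). Let $U=E_0$.

The consistency statement follows by applying 1.10 over $L$. $\square_{1.11}$

**1.12 Remark.** The forcing $P_1$ is equivalent to $\operatorname{Col}(\omega,\omega_1)$, and $V_1=V^{P_1}$ again satisfies GCH. The quotient $P/P_1$ inherits the $\aleph_2^V$-c.c. So over the GCH model $V_1$, a c.c.c. forcing of size $\aleph_3$ gives (a)–(d). We do not claim that such a forcing exists over every model of GCH.

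$$*\qquad*\qquad*$$

In Case 3 the subspace $U$ was found inside a space of dimension $\aleph_1$. The next claim shows that a prescribed space of countable dimension would not do.

**1.13 Claim** (ZFC). *Let $K$ be a countably infinite field, and let $E$ be a $K$-space with basis $\langle e_n:n<\omega\rangle$. Consider the statement*

> $(\oplus)_\kappa$ *For any functionals $f_i$ $(i<\kappa)$ on $E$, there is an infinite-dimensional subspace $U$ such that $f_i{\restriction}U=0$ for $\kappa$ many $i$.*

*Then $(\oplus)_{\aleph_1}$, $(\oplus)_{\aleph_2}$ and $\clubsuit_{S^2_0}$ cannot all hold.*

*Proof.* First we show that $(\oplus)_{\mathfrak b}$ fails. This is known (see [Br1, Theorem D(b)] and [ShSi, §2]), but the argument is short.

Let $\langle h_i:i<\mathfrak b\rangle$ be a $\le^*$-increasing unbounded sequence of increasing functions, and let $K=\{a_j:j<\omega\}$. By recursion on $n$, choose $f_i(e_n)$ outside the finite set
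$$\Bigl\{\sum_{k<n}a_{j_k}f_i(e_k):\ j_k\le h_i(n)\text{ for all }k<n\Bigr\}.$$
Let $U$ have infinite dimension. The set $Z$ of those $n$ for which $U$ contains a vector $e_n-\sum_{k<n}a_{j_k}e_k$ is infinite. For $n\in Z$, fix such a vector and let $h(n)$ bound its indices $j_k$. If $f_i{\restriction}U=0$, then $h_i(n)<h(n)$ for all $n\in Z$. Hence $h_i(k)<h(\min(Z\setminus k))$ for all $k$, which is possible only for boundedly many $i<\mathfrak b$.

Now suppose that all three statements hold. By the above, $\mathfrak b>\aleph_2$. Fix a $\clubsuit_{S^2_0}$-sequence $\langle c_\delta:\delta\in S^2_0\rangle$ and distinct $\eta_i\in{}^\omega2$ for $i<\omega_2$. Each set
$$\Delta_\delta=\bigl\{\min\{k:\eta_i(k)\ne\eta_j(k)\}:\ i,j\in c_\delta,\ i\ne j\bigr\}$$
is infinite, since $c_\delta$ is infinite and each ${}^n2$ is finite.

As $\mathfrak b>\aleph_2$, there is $h$ with $h(k)>k$ such that each $\Delta_\delta$ meets $[k,h(k))$ for all large $k$. Put $d_0=0$ and $d_{n+1}=h(d_n)$. Fix an injection $\iota:{}^{<\omega}2\to K$, and define new functionals by
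$$f_i(e_n)=\iota(\eta_i{\restriction}d_{n+1})\qquad(i<\omega_2,\ n<\omega).$$

By $(\oplus)_{\aleph_2}$ and the choice of the $c_\delta$, there are $\delta$ and an infinite-dimensional $U$ such that $f_i{\restriction}U=0$ for all $i\in c_\delta$. Choose $y=\sum_{k\le n}b_ke_k\in U$ with $b_n\ne0$, where $n$ is so large that $\Delta_\delta$ meets $[d_n,d_{n+1})$. Take $i,j\in c_\delta$ such that $\eta_i$ and $\eta_j$ first differ in this interval. Then $f_i-f_j$ vanishes at $e_0,\dots,e_{n-1}$ but not at $e_n$. So $f_i(y)\ne f_j(y)$, although both are $0$. $\square_{1.13}$

**1.14 Remark.** Clauses (b)′ and (c) of [Sh:538, 1.21] imply $(\oplus)_{\aleph_1}$ and $(\oplus)_{\aleph_2}$, respectively: by the pigeonhole principle, one tail of the independent sequence given there works for $\aleph_1$, respectively $\aleph_2$, of the functionals. Over a model of GCH, clause (a) there gives $\clubsuit_{S^2_0}$ in the extension. So over such a model no forcing has the properties listed in [Sh:538, 1.21]. The consistency theorem deduced from them nevertheless holds, by 1.11.

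## References

[B] M. G. Bell, *On the combinatorial principle $P(\mathfrak c)$*, Fund. Math. 114 (1981), 149–157.

[Br1] J. Brendle, *Evasion and prediction: the Specker phenomenon and Gross spaces*, Forum Math. 7 (1995), 513–541; arXiv:math/9309204.

[Br2] J. Brendle, *Cardinal invariants of the continuum and combinatorics on uncountable cardinals*, Ann. Pure Appl. Logic 144 (2006), 43–72.

[FShS] S. Fuchino, S. Shelah and L. Soukup, *Sticks and clubs*, Ann. Pure Appl. Logic 90 (1997), 57–77.

[G] J. Gregory, *Higher Souslin trees and the generalized continuum hypothesis*, J. Symbolic Logic 41 (1976), 663–671.

[K] P. Komjáth, *Set systems with finite chromatic number*, European J. Combin. 10 (1989), 543–549.

[Sh:98] S. Shelah, *Whitehead groups may not be free even assuming CH, II*, Israel J. Math. 35 (1980), 257–285.

[Sh:538] S. Shelah, *Historic iteration with $\aleph_\varepsilon$-support*, arXiv:math/9607227.

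[ShSi] S. Shelah and O. Spinas, *Gross spaces*, Trans. Amer. Math. Soc. 348 (1996), 4257–4277. Section numbers refer to arXiv:math/9510215.

[T] S. Todorčević, *Remarks on Martin's axiom and the continuum hypothesis*, Canad. J. Math. 43 (1991), 832–851.

[Z] J. Zhang, *A polarized Erdős–Rado theorem*, arXiv:2612.47258.
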